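\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sg}{S\Gamma}
\newcommand{\rrel}{\mathrel{\mathcal{R}}}
\numberwithin{equation}{section}

\begin{document}

\title[A parity argument for special inverse monoids]{A parity argument for the group distortion of special inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites and Szak\'acs proved that a quasi-countable $E$-unitary special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse. We give a short proof in which their analysis of Stephen's procedure is replaced by counting edges modulo $2$. A separate argument shows that the $E$-unitary hypothesis can be omitted. We also shorten their proof that Property A lifts from the maximal group image.
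\end{abstract}

\maketitle

\section{Introduction}

An inverse semigroup has a geometry, carried by its \emph{Sch\"utzenberger graphs}, and each of these graphs maps naturally to the Cayley graph of the \emph{maximal group image}. Comparing the two geometries is useful both for word problems \cite{IMM} and for uniform Roe algebras \cite{LM}. Work of Chung, Mart\'inez and Szak\'acs \cite{CMS} provides metrics with which to make the comparison for any quasi-countable inverse semigroup.

The simplest situation is that of \emph{uniformly bounded group distortion}, where distance within the Sch\"utzenberger graphs is bounded by a single function of distance in the group. Mart\'inez \cite[Proposition 5.2.12]{Mar} noticed that $F$-inverse monoids have this property. Kambites and Szak\'acs \cite{KS} studied it systematically, and their main theorem on the subject is a converse: \emph{a quasi-countable $E$-unitary special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse} \cite[Theorem 4.9]{KS}. This has since been applied to one-relator inverse monoids by Dolinka and Kudryavtseva \cite{DK}. Our purpose is to give a simpler proof.

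The substance of the theorem is that two elements with the same group image have a common upper bound \cite[Proposition 4.8]{KS}. The proof in \cite{KS}, which is the only one we know of, joins two Sch\"utzenberger graphs at a vertex and uses Stephen's theory \cite{Ste} to recognise the determinisation as a third Sch\"utzenberger graph. It then works out exactly which vertices are identified, by proposing a relation, proving it transitive, and checking case by case that the quotient is deterministic. We avoid all of these steps. We mark certain edges of the group Cayley graph, observe that the defining relations preserve the parity of the number of marked edges crossed, and evaluate this parity on both sides of the equation $tt^{-1}s=ss^{-1}t$.

Two antecedents should be mentioned. Gray and Kambites \cite[proof of Theorem 2.2]{GK} also follow a property of paths through the defining relations of a special inverse monoid, for a different purpose. The parity count itself is a combinatorial form of the classical proof that two connected subcomplexes with simply connected union have connected intersection; for the topology of inverse monoid presentations, see Steinberg \cite{Stb}.

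Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the whole proof of the theorem. The other two sections are supplements. The introduction to \cite{KS} describes the theorem without the $E$-unitary hypothesis, although the formal statement and its proof assume it. In Section~\ref{sec:unitary} we show that the hypothesis is indeed unnecessary, which appears to be new. In Section~\ref{sec:A} we turn to the theorem of \cite{KS} on Property A, where we keep the known construction and simplify only its verification.

\section{Inverse Monoids, Graphs and Metrics}\label{sec:prelim}

In this section we collect definitions and elementary facts, for which we refer to \cite{Law}. Let $S$ be an inverse semigroup. Its \emph{natural partial order} is given by $s\leq t$ if $s=et$ for some idempotent $e$, or equivalently if $s=ss^{-1}t$. Multiplication respects this order, and anything below an idempotent is idempotent. In a monoid, $1$ is a maximal element and lies above every idempotent. We write $s\rrel t$ if $ss^{-1}=tt^{-1}$; note that $sm\rrel s$ implies $smm^{-1}=s$.

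Let $\sigma\colon S\to G$ be the map onto the maximal group image, so that $s\sigma=t\sigma$ exactly when $es=et$ for some idempotent $e$. Its fibres are the \emph{$\sigma$-classes}, and comparable elements belong to the same $\sigma$-class. We call $S$ \emph{$E$-unitary} if only idempotents map to $1$, or equivalently if $\sigma$ is injective on every $\mathcal R$-class. We call it \emph{$F$-inverse} if each $\sigma$-class has a greatest element.

A \emph{special} inverse monoid is one of the form $S=\Inv\langle X\mid w_i=1\ (i\in I)\rangle$, where $X$ and $I$ may have any cardinality. By definition, this is the quotient of the free monoid on $X\cup X^{-1}$ by the congruence generated by
\begin{equation}\label{eq:relations}
uu^{-1}u=u,\qquad uu^{-1}vv^{-1}=vv^{-1}uu^{-1},\qquad w_i=1,
\end{equation}
for all words $u,v$ and all $i\in I$. The $w_i$ are the \emph{relators}, and $[w]$ denotes the element represented by a word $w$.

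Our graphs have directed edges labelled by $X$. A path may cross an $x$-edge in either direction, reading $x$ or $x^{-1}$ accordingly. The \emph{Sch\"utzenberger graph} $\Sg(s)$ has the $\mathcal R$-class of $s$ as its vertex set, with an $x$-edge from $p$ to $p[x]$ whenever both are vertices. For vertices $p$ and $q$, a word $w$ labels a path from $p$ to $q$ precisely when $p[w]=q$.

Let $\Gamma$ be the Cayley graph of $G$ with respect to $X$. If $S$ is $E$-unitary then $\sigma$ maps $\Sg(s)$ isomorphically onto a subgraph $\Gamma_s$ of $\Gamma$. Taking first $(p,q)=(ss^{-1},s)$ and then $p=q$ above gives the only two facts we need about this subgraph:
\begin{itemize}
\item[(G1)] a word $w$ labels a path from $1$ to $s\sigma$ in $\Gamma_s$ if and only if $[w]\geq s$;
\item[(G2)] every relator labels a closed path in $\Gamma_s$ at every vertex of $\Gamma_s$.
\end{itemize}

An inverse semigroup is \emph{quasi-countable} if it is generated by its idempotents together with countably many further elements. Every such semigroup has a metric of the following kind \cite{CMS}.

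\begin{Def}[standard metric]
A \emph{standard metric} on $S$ is a uniformly discrete metric $d$, with values in $[0,\infty]$, such that
\begin{enumerate}
\item $d(s,t)<\infty$ if and only if $s\rrel t$;
\item $d(ps,pt)\leq d(s,t)$ for all $p,s,t\in S$; and
\item for each $r\geq 0$ there is a finite $F\subseteq S$ with $t\in sF$ whenever $0<d(s,t)\leq r$.
\end{enumerate}
\end{Def}

Condition (3), called \emph{properness}, gives a finite bound on the size of balls of each radius; that is, $d$ has \emph{bounded geometry}. Condition (2) says on a group that $d$ is left invariant, and in general it gives
\begin{equation}\label{eq:step}
d(s,sm)=d(smm^{-1},sm)\leq d(mm^{-1},m)<\infty\qquad\text{whenever } sm\rrel s.
\end{equation}

\begin{Def}[uniformly bounded group distortion \cite{KS}]
Let $S$ be quasi-countable, and fix standard metrics $d_S$ on $S$ and $d_G$ on $G$. Then $S$ has \emph{uniformly bounded group distortion} if some function $\phi\colon[0,\infty)\to[0,\infty)$ satisfies $d_S(s,t)\leq\phi(d_G(s\sigma,t\sigma))$ whenever $s\rrel t$.
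\end{Def}

\section{Distortion and the $F$-Inverse Property}\label{sec:main}

In this section we prove the main theorem, beginning with the parity argument.

\begin{Prop}\label{prop:parity}
In an $E$-unitary special inverse monoid, any two elements $s,t$ with $s\sigma=t\sigma$ have a common upper bound.
\end{Prop}

\begin{proof}
Put $g=s\sigma$, and let $C$ be the set of vertices joined to $1$ by a path in $\Gamma_s\cap\Gamma_t$. By (G1) it suffices to show that $g\in C$. Mark those edges of $\Gamma_s$ which have exactly one end in $C$, and call a path \emph{even} if it crosses marked edges an even number of times. A path in $\Gamma_s$ is even exactly when both or neither of its ends lie in $C$. Every path in $\Gamma_t$ is even, because by the definition of $C$ no marked edge belongs to $\Gamma_t$.

Call a word \emph{good} if the path it labels from $1$ in $\Gamma$ lies in $\Gamma_s\cup\Gamma_t$ and is even. Applying one of the relations \eqref{eq:relations} to a factor of a good word gives a good word. Indeed, the first two relations change neither the set of edges used nor the parity of the number of times each is crossed. The third inserts or deletes a closed path, which by (G2) lies wholly in $\Gamma_s$ or wholly in $\Gamma_t$, and is therefore even.

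Now let $u$ and $v$ be words representing $s$ and $t$. The elements $ss^{-1}t$ and $tt^{-1}s$ are both $\mathcal R$-related to $ss^{-1}tt^{-1}$ and both map to $g$, so they are equal. The word $uu^{-1}v$ is good, since it labels a closed path in $\Gamma_s$ followed by a path in $\Gamma_t$. Hence $vv^{-1}u$ is good, and so $u$ is good. As $u$ labels a path in $\Gamma_s$ from $1\in C$ to $g$, we conclude that $g\in C$.
\end{proof}

It remains to translate the metric condition. Call a subset of $S$ \emph{finitely bounded} if there is a finite $F\subseteq S$ such that each element of the subset lies below some element of $F$. The next lemma is in substance \cite[Theorem 4.7]{KS}, and rests on the same use of properness. In this form it needs no length functions, maximal elements or chains.

\begin{Lem}\label{lem:metric}
A quasi-countable inverse semigroup has uniformly bounded group distortion if and only if the non-idempotents in each $\sigma$-class form a finitely bounded set. For a monoid, this is equivalent to each $\sigma$-class being finitely bounded.
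\end{Lem}

\begin{proof}
Suppose $\phi$ bounds the distortion, and fix $g\in G$. Every non-idempotent $s$ with $s\sigma=g$ has $0<d_S(ss^{-1},s)\leq\phi(d_G(1,g))$. Properness gives a finite set $F$ with $s\in ss^{-1}F$ for all such $s$, as required.

Conversely, suppose that for each $g$ a finite set $F_g$ bounds the non-idempotents mapping to $g$. Since balls in $G$ are finite, we may define
$$\phi(r)=\max\bigl(\{0\}\cup\{d_S(mm^{-1},m) : m\in F_g,\ d_G(1,g)\leq r\}\bigr).$$
Let $s\rrel t$ with $s\neq t$, and put $a=s^{-1}t$, so that $sa=t$ and $aa^{-1}=s^{-1}s$. Then $a$ is not idempotent, as otherwise $t=saa^{-1}=s$. Hence $a=aa^{-1}m$ for some $m\in F_{a\sigma}$. This gives $t=sm$, and by \eqref{eq:step} we have $d_S(s,t)\leq\phi(d_G(1,a\sigma))=\phi(d_G(s\sigma,t\sigma))$.

The last assertion holds because in a monoid $1$ bounds all the idempotents.
\end{proof}

\begin{Thm}[Kambites and Szak\'acs]\label{thm:main}
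Let $S$ be a quasi-countable $E$-unitary special inverse monoid. Then $S$ has uniformly bounded group distortion if and only if $S$ is $F$-inverse.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:metric} it suffices to show that a $\sigma$-class is finitely bounded if and only if it has a greatest element. One direction is trivial. For the other, let a finite set $F$ bound the class. Elements outside the class bound nothing in it, so we may take $F$ inside the class. Repeated use of Proposition~\ref{prop:parity} gives an upper bound for $F$, and this is the greatest element of the class.
\end{proof}

\begin{Rem}
The condition in \cite[Theorem 4.7]{KS} is that each $\sigma$-class has finitely many maximal non-idempotents, and that chains of non-idempotents have upper bounds. By Zorn's lemma this implies the condition in Lemma~\ref{lem:metric}. Conversely, let a finite set $F$ bound the non-idempotents of a $\sigma$-class. Then $F$ contains all the maximal ones. It also contains an upper bound for any non-empty chain of them: otherwise, choose for each $m\in F$ a member of the chain not below $m$, and the largest of these is below no element of $F$. So that theorem is recovered too.
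\end{Rem}

\section{Distortion and the $E$-Unitary Property}\label{sec:unitary}

In this section we strengthen Theorem~\ref{thm:main} by removing the $E$-unitary hypothesis. Throughout, $S=\Inv\langle X\mid w_i=1\ (i\in I)\rangle$ is an arbitrary special inverse monoid.

By an \emph{$S$-graph} we mean a graph which is deterministic (each word labels at most one path from each vertex) and in which every relator labels a closed path at every vertex. Sch\"utzenberger graphs are examples. The letters act on the vertices of an $S$-graph as partial bijections and the relators act as the identity, so $S$ acts; we write the action as $z\cdot s$. An idempotent fixes every vertex at which it is defined, and if $s\leq m$ and $z\cdot s$ is defined then $z\cdot m=z\cdot s$. We call an $S$-graph \emph{pure} if $z\cdot s=z$ only when $s$ is idempotent.

We can no longer work inside $\Gamma$, so we borrow the gluing which underlies the proof of \cite[Proposition 4.8]{KS}. Given pure $S$-graphs $A$ and $B$ with vertices $a$ and $b$, we \emph{glue them at $a$ and $b$} as follows: take their disjoint union and, for every word readable from both $a$ and $b$, identify the two paths it labels.

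\begin{Lem}\label{lem:glue}
The glued graph is an $S$-graph, in which $A$ and $B$ embed with connected intersection.
\end{Lem}

\begin{proof}
Let $s,t\in S$ both be defined at $a$ and at $b$. If $a\cdot s=a\cdot t$ then $s^{-1}t$ fixes a vertex of $A$, so it is idempotent; as it carries $b\cdot s$ to $b\cdot t$, these are equal too. By symmetry, the identifications $a\cdot s\leftrightarrow b\cdot s$ form a partial bijection, so $A$ and $B$ embed. Their intersection is a union of paths from $a=b$. If a letter can be read from a common vertex in both $A$ and $B$, then the two edges have been identified, so the glued graph is deterministic. The closed paths labelled by relators are inherited from $A$ and $B$.
\end{proof}

\begin{Lem}\label{lem:bound}
If $z\cdot s=z\cdot t$ for some vertex $z$ of a pure $S$-graph, then $s$ and $t$ have a common upper bound.
\end{Lem}

\begin{proof}
If $p\rrel s$ and $pq=p$, then $z\cdot p$ is defined and is fixed by $q$, so $q$ is idempotent. Thus $\Sg(s)$ is pure, and likewise so is $\Sg(t)$. Glue them at $ss^{-1}$ and $tt^{-1}$. The element $s^{-1}t$ is idempotent, since it fixes $z\cdot s$, and it carries the vertex $s$ of $\Sg(s)$ to the vertex $t$ of $\Sg(t)$. These vertices have therefore been identified, which means that $ss^{-1}m=s$ and $tt^{-1}m=t$ for some $m\in S$.
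\end{proof}

\begin{Prop}\label{prop:pure}
A special inverse monoid $S$ is $E$-unitary if and only if $\Sg(1)$ is pure.
\end{Prop}

\begin{proof}
Since $pq=p$ implies $q\sigma=1$, the condition is necessary. Suppose, then, that $\Sg(1)$ is pure.

We first show that gluing pure $S$-graphs $A$ and $B$ gives a pure $S$-graph. Take a closed path in the glued graph, based without loss of generality in $A$. A maximal subpath consisting of edges outside $A$ lies in $B$ and has both ends in $A\cap B$. Let its label represent $s$, and choose a path in $A\cap B$ with the same ends, whose label represents $t$. Lemma~\ref{lem:bound}, applied in $B$, gives $m\geq s,t$. Since $m\geq t$, a word for $m$ labels a path in $A$ with those same ends. Substituting such a path for each of the maximal subpaths yields a closed path in $A$. Its label represents an idempotent lying above the element represented by the original label, so that element is idempotent too.

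Next, every letter $x\in X$ labels an edge of some pure $S$-graph. Indeed, if $\Sg(1)$ has no $x$-edge, join two copies of $\Sg(1)$ by a single $x$-edge to form an $S$-graph. In a closed path, each excursion away from the starting copy has label $x^{\pm1}wx^{\mp1}$ with $[w]$ idempotent, and so represents an idempotent. Deleting the excursions can only increase the element represented, and leaves a closed path in $\Sg(1)$. So this graph is pure.

If $u$ labels a path ending at $a$ in a pure $S$-graph, and $v$ labels a path starting at $b$ in another, then $uv$ labels a path in the graph obtained by gluing at $a$ and $b$. By induction, every element of $S$ is defined at some vertex of some pure $S$-graph. Now if $s\sigma=1$, choose an idempotent $e$ with $es=e$, and a vertex $z$ of a pure $S$-graph at which $e$ is defined. Then $z\cdot s=z\cdot es=z$, so $s$ is idempotent.
\end{proof}

\begin{Thm}\label{thm:unitary}
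A special inverse monoid is $E$-unitary if and only if the $\sigma$-class of $1$ is finitely bounded.
\end{Thm}

\begin{proof}
If $S$ is $E$-unitary then $1$ bounds the class. Conversely, suppose the class is finitely bounded. By Proposition~\ref{prop:pure} we must show that if $pp^{-1}=1$ and $pq=p$, then $q$ is idempotent. The elements $p^{-n}qp^n$ $(n\geq0)$ all map to $1$, so there are $i<j$ such that $p^{-i}qp^i$ and $p^{-j}qp^j$ lie below a common element $m$. Since $p^np^{-n}=1$ for every $n\geq 0$, the element $p^jmp^{-j}$ lies above both $p^{j-i}qp^{-(j-i)}=1$ and $q$. As $1$ is maximal, it follows that $q\leq p^jmp^{-j}=1$.
\end{proof}

\begin{Cor}
A quasi-countable special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse.
\end{Cor}

\begin{proof}
Under either condition the $\sigma$-class of $1$ is finitely bounded, in the first case by Lemma~\ref{lem:metric}. So the monoid is $E$-unitary by Theorem~\ref{thm:unitary}, and Theorem~\ref{thm:main} applies.
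\end{proof}

\section{Lifting Property A}\label{sec:A}

In this section we shorten the proof of \cite[Theorems 3.3 and 3.4]{KS}. The construction is that of \cite{KS}; for ordinary metric spaces the result is also a case of an earlier theorem of Dydak and Weighill \cite[Corollary 9.4]{DW}. Our change is to enlarge the balls involved, which reduces the main estimate to the triangle inequality.

All spaces here are uniformly discrete and of bounded geometry, with infinite distances allowed. Such a space $Z$ has \emph{Property A} if for all $\varepsilon,r>0$ there exist $L>0$ and probability measures $\xi_z$ on $Z$ $(z\in Z)$ with $\supp\xi_z\subseteq B(z,L)$, such that $\|\xi_z-\xi_{z'}\|_1\leq\varepsilon$ whenever $d(z,z')\leq r$. A map $f$ is \emph{bornologous} if for each $r>0$ there is a finite $r'>0$ such that $d(y,y')\leq r$ implies $d(f(y),f(y'))\leq r'$.

\begin{Thm}\label{thm:A}
Let $f\colon Y\to Z$ be bornologous, and at most $k$-to-one on each set of points at finite distance from one another. If $Z$ has Property A, then so does $Y$.
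\end{Thm}

\begin{proof}
Given $\varepsilon$ and $r$, take $r'$ as above, and take $L$ and $\xi$ for $Z$ with parameters $\varepsilon$ and $r'$. Let $N$ bound the size of the balls of radius $L+r'$ in $Z$. For each $p\in Z$, form a graph on $f^{-1}(B(p,L+r'))$ by joining points at distance at most $r$. Its components have at most $kN$ points, and hence diameter at most $kNr$. Choose a point in each component, write $h_p(y)$ for the point chosen in the component of $y$, and put
$$\zeta_y=\sum_{p\in\supp\xi_{f(y)}}\xi_{f(y)}(p)\,\delta_{h_p(y)},$$
where $\delta$ denotes a point mass. This is a probability measure supported in $B(y,kNr)$. Suppose $d(y,y')\leq r$. If $p$ is in the support of either $\xi_{f(y)}$ or $\xi_{f(y')}$, then $y$ and $y'$ are equal or adjacent vertices of the graph for $p$, so $h_p(y)=h_p(y')$. Hence $\|\zeta_y-\zeta_{y'}\|_1\leq\|\xi_{f(y)}-\xi_{f(y')}\|_1\leq\varepsilon$.
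\end{proof}

\begin{Cor}
Let $f\colon S\to T$ be a morphism of quasi-countable inverse semigroups with standard metrics, which is at most $k$-to-one on every $\mathcal R$-class. If $T$ has Property A, then so does $S$. This applies in particular when $S$ is $E$-unitary and $f=\sigma$.
\end{Cor}

\begin{proof}
If $0<d_S(s,t)\leq r$ then $t=sm$, with $m$ in a finite set depending only on $r$. Since $f(s)f(m)=f(t)\rrel f(s)$, inequality \eqref{eq:step} in $T$ bounds $d_T(f(s),f(t))$ in terms of $r$. So $f$ is bornologous, and Theorem~\ref{thm:A} applies.
\end{proof}

\end{document}
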